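\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}

\title{A short proof that the Villain and roughening transitions\\ survive supercritical dilution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dario, van Engelenburg and Garban proved that the phase transitions of the Villain model, and the roughening transition of two integer-valued height functions, persist under every supercritical bond dilution. We give a short proof of these theorems and of their consequences for annealed interactions. Spins and heights are both treated as Gaussian sums over a lattice. The main observation is that a Gaussian on $\Z$ stays positive definite when a small multiple of the indicator of $0$ is subtracted from it. Together with a sum-of-squares identity, this compares the diluted model directly with the undiluted one. The comparison also shows that the critical curves of the diluted Villain model and integer-valued Gaussian free field are continuous.
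\end{abstract}

\section{Introduction}

\subsection{The theorems}

Let $\Lambda_L=\{-L,\dots,L\}^d$. We write $|\cdot|$ for the supremum norm, which is also used for distances and diameters, and $\|\cdot\|$ for the Euclidean norm. For $n\in\Z$ put
\[
w_t(n)=e^{-n^2/(2t)}\quad(t>0),\qquad w_0(n)=\one_{\{n=0\}},\qquad
v_t(\theta)=\sum_{n\in\Z}w_t(n)e^{in\theta}.
\]
Then $v_0=1$, and $v_t>0$ by Poisson summation. Let $J=(J_e)$ be nonnegative couplings on the edges of $\Z^d$. A number in place of $J$ means constant couplings.

The \emph{Villain model} on $\Lambda_L$, with free boundary conditions, has density proportional to $\prod_{xy}v_{J_{xy}}(\theta_x-\theta_y)$ on $[0,2\pi)^{\Lambda_L}$. Let $G_L(x;J)$ be the mean of $\cos(\theta_0-\theta_x)$, and let $G(x;J)$ be its increasing limit as $L\to\infty$.

The \emph{integer-valued Gaussian free field} gives weight $\prod_{xy}w_{J_{xy}}(\varphi(x)-\varphi(y))$ to each $\varphi:\Z^2\to\Z$ vanishing outside $\Lambda_L$. Let $V_L(J)$ be the variance of $\varphi(0)$. The \emph{XY height function} and its variance $V_L^{\rm XY}(J)$ are defined in the same way, with the Bessel function $I_n(t)$ in place of $w_t(n)$. In both models $J_{xy}=0$ forces $\varphi(x)=\varphi(y)$.

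Under $\PP_p$, $\omega$ is Bernoulli bond percolation with parameter $p$. Its critical value is $p_c(d)$. The main results of \cite{DEG} are the following.

\begin{theorem}[{\cite[Theorems 1.2 and 1.6]{DEG}}]\label{main}\leavevmode
\begin{enumerate}
\item[(A)] Let $d\ge2$ and $p>p_c(d)$. There are $\beta_0<\infty$ and $c>0$ such that, for all $\beta\ge\beta_0$ and $x\ne0$,
\[
\E_p G(x;\beta\omega)\ge
\begin{cases}c/|x|&\text{if }d=2,\\ c&\text{if }d\ge3.\end{cases}
\]
For $d=2$ the left side is also at most $C|x|^{-a}$, with $C,a>0$ depending on $\beta$.
\item[(B)] Let $d=2$. There is an absolute constant $c_0>0$ such that, for every $p>1/2$, there is $\beta_0(p)<\infty$ with
\[
\E_pV_L(\beta\omega)\ge c_0\log L,\qquad \E_pV^{\rm XY}_L(\beta\omega)\ge c_0\log L
\qquad(\beta\ge\beta_0(p),\ L\ge1).
\]
\end{enumerate}
\end{theorem}

The other theorems of \cite{DEG} concern mixtures. By a \emph{periodic graph} we mean a connected graph with vertices in $\R^2$ that is invariant under a rank-two lattice of translations, has finite degrees, and has finitely many vertices in each bounded set. It need not be planar. We take $0$ to be a vertex.

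\begin{theorem}[{\cite[Theorems 1.4, 1.9 and 1.12]{DEG}}]\label{annealed}
Let $\kappa$ be a probability measure on $(0,\infty)$.
\begin{enumerate}
\item[(A)] Consider the spin model on $\Z^d$, $d\ge2$, with edge weight $\int v_{\beta s}\,\kappa(ds)$, and assume that its partition functions are finite. For all large $\beta$, its free infinite-volume two-point function is at least $c/|x|$ if $d=2$, and at least $c$ if $d\ge3$, for some $c>0$.
\item[(B)] Assume $\int s^{3/2}\kappa(ds)<\infty$. On a periodic graph, consider integer heights vanishing outside $[-L,L]^2$, with edge weight $\int w_{\beta s}\,\kappa(ds)$. For all large $\beta$, the variance of $\varphi(0)$ is at least $c_0\log L$ for every $L\ge1$, where $c_0>0$ is absolute.
\end{enumerate}
\end{theorem}

\subsection{Previous proofs and what is new}

Dario and Garban \cite{DG} proved the analogue of Theorem~\ref{main}(A) for the XY model, using Wells' inequality and a block argument. As far as we know, the only proof of Theorem~\ref{main} is that of \cite{DEG}. To make Wells' inequality applicable, it introduces hybrid XY/Villain and XY/Gaussian models, whose phase transitions it needs as inputs. It obtains them as limits of XY models on subdivided graphs and on multigraphs. For heights it proves a Wells inequality through a dual spin model with a ghost edge and a further limit. It then renormalises along selected dual contours, onto a lattice with diagonal edges. For the Villain renormalisation it refers to \cite{DG}, adding an edge-splitting lemma.

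More recently, Pei \cite{Pei} compared the diluted and undiluted XY spin models one edge at a time, using convexity in $1-e^{-2J_e}$, and deduced that the XY critical curve is locally Lipschitz. That computation uses the form $e^{J\cos\theta}$ of the weight, and the existence of the phase for all $p>p_c$ is taken from \cite{DG}. We also proceed edge by edge, with a different inequality.

Our proof has three parts.
\begin{itemize}
\item A sum-of-squares identity shows that multiplying Gaussian weights by a positive definite function lowers both $G$ and $V$ (Lemma~\ref{pd}).
\item One choice of this function gives a new \emph{dilution inequality}: for any $\alpha<\beta$, the slightly diluted model at $\beta$ dominates the undiluted model at $\alpha$ (Proposition~\ref{dilution}). It replaces Wells' inequality, the hybrid models, the ghost duality and the associated limits.
\item A second choice reduces each renormalisation to writing down one linear map of bounded norm (Lemma~\ref{transport}). It replaces the edge splitting, the contours and the graph surgery.
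\end{itemize}
Since $\alpha$ may be arbitrarily close to $\beta$, we also answer Open Questions 2 and 3 of \cite{DEG} for the Villain model and the integer-valued Gaussian free field (Corollary~\ref{continuity}).

\subsection{Results used without proof}

Besides Poisson summation and Harris' inequality for product measures, we use the following known facts. The proof in \cite{DEG} relies on the same kinds of input.

\begin{enumerate}
\item[(F1)] \emph{The undiluted models.} For each $d\ge2$ there are $\alpha_*,c_*>0$ such that, for $x\neq0$ and $L\ge1$,
\[
G(x;\alpha_*)\ge c_*/|x|\ \text{ and }\ V_L(\alpha_*)\ge c_*\log L\quad(d=2),
\qquad G(x;\alpha_*)\ge c_*\quad(d\ge3).
\]
The two-dimensional transitions are due to Fr\"ohlich and Spencer \cite{FS81}; see also \cite{Wirth}. The exponent $1$ comes from \cite{AHPS} with the Messager--Miracle-Sol\'e inequality, as in \cite{vEL}. For $d\ge3$ see \cite{FS82,KK}. Moreover, $G(x;\beta)\le C_\beta|x|^{-a_\beta}$ with $a_\beta>0$ when $d=2$ \cite{MS}. All of these are recalled in \cite[Sections 1.1.1 and 1.2.1]{DEG}.

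\item[(F2)] \emph{Supercritical boxes} \cite[Theorem 7.61]{Grimmett}. Let $p>p_c(d)$. With probability tending to $1$ as $N\to\infty$, the open subgraph of $\Lambda_N$ has exactly one component of diameter at least $N$, and this component meets all $2d$ faces.

\item[(F3)] \emph{Subcritical clusters} \cite[Theorems 5.4 and 11.11]{Grimmett}. One has $p_c(2)=1/2$. Below $p_c$, the diameter of the cluster of $0$ has an exponential tail.

\item[(F4)] \emph{Domination} \cite{LSS}. For all $d,R$ and $q<1$ there is $\varepsilon>0$ with the following property. If $\eta$ is a bond percolation on $\Z^d$ in which edge sets at distance more than $R$ are independent, and each edge is closed with probability at most $\varepsilon$, then $\eta$ stochastically dominates $\PP_q$.

\item[(F5)] \emph{The Hartman--Watson law} (\cite{HW}; see also \cite[Lemma 9.6]{AHPS}). For each $\beta>0$ there is a probability measure $\kappa_\beta$ on $(0,\infty)$ with $I_n(\beta)/I_0(\beta)=\int w_s(n)\,\kappa_\beta(ds)$ for all $n\in\Z$.
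\end{enumerate}

\section{Gaussian sums over a lattice}

Let $E$ be a finite set, $M$ a subgroup of $\Z^E$, $A$ a coset of $M$ in $\Z^E$, and $\ell$ a linear form on $\R^E$. For $J\in[0,\infty)^E$ put
\[
\rho_J(k)=\prod_{e\in E}w_{J_e}(k_e),\qquad Z(J)=\sum_{k\in M}\rho_J(k),
\]
\[
F(J)=\frac1{Z(J)}\sum_{k\in A}e^{\ell(k)}\rho_J(k),\qquad
V(J)=\frac1{Z(J)}\sum_{k\in M}\ell(k)^2\rho_J(k).
\]
We write $\Phi$ for either $F$ or $V$. If we take $A=M$ and replace $\ell$ by $t\ell$, then $F=1+t^2V/2+O(t^4)$. So every inequality below between averages of $F$ gives the same inequality for $V$, and we only prove the former.

Both models have this form, once the edges are given an orientation.
\begin{itemize}
\item \emph{Spins.} Expand each $v_{J_e}$ in its Fourier series and integrate over the angles. This gives $G_L(x;J)=F(J)$, where $E$ is the edge set of $\Lambda_L$ and
\[
M=\{k:\dv k=0\},\qquad A=\{k:\dv k=\one_0-\one_x\},\qquad \ell=0.
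\]
Up to a constant factor, $Z(J)$ is the partition function.
\item \emph{Heights.} Let $E$ be the set of edges meeting $\Lambda_L$, let $A=M$ be the group of gradients $\nabla\varphi$, and let $\ell$ be the sum along a path from outside $\Lambda_L$ to $0$. Then $\ell(\nabla\varphi)=\varphi(0)$ and $V_L(J)=V(J)$. The same applies on a periodic graph.
\end{itemize}

We need the standard fact that a coset weighs no more than the subgroup:
\begin{equation}\label{coset}
\sum_{k\in a+M}\rho_J(k)\le\sum_{k\in M}\rho_J(k)\qquad(a\in\Z^E).
\end{equation}
Indeed, the left side is the Haar average of $e^{-iy\cdot a}\prod_ev_{J_e}(y_e)$ over the annihilator of $M$ in $(\R/2\pi\Z)^E$, and the product is positive.

Call $u:\Z^E\to\R$ \emph{positive definite} if $u(k)=\int\cos(y\cdot k)\,\sigma(dy)$ for some finite positive measure $\sigma$. An even summable function with nonnegative Fourier transform is positive definite.

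The next lemma uses Ginibre's duplication of variables \cite{Ginibre}, which was applied to discrete Gaussians in \cite{FP,RSD}. For spins it is a Villain version of the Messager--Miracle-Sol\'e--Pfister inequality \cite{MMP}.

\begin{lemma}\label{pd}
If $u$ is positive definite, then
\[
\sum_{k\in A}e^{\ell(k)}\rho_J(k)u(k)\le F(J)\sum_{k\in M}\rho_J(k)u(k).
\]
\end{lemma}

\begin{proof}
It suffices to take $u(k)=\cos(y\cdot k)$. The right side minus the left side, multiplied by $Z(J)$, is the absolutely convergent sum
\[
D=\sum_{k\in A,\ k'\in M}e^{\ell(k)}\rho_J(k)\rho_J(k')\,[\cos(y\cdot k')-\cos(y\cdot k)].
\]
Put $a=k+k'$ and $a'=k-k'$. This is a bijection from $A\times M$ onto the pairs $(a,a')\in A^2$ with $a-a'\in2M$. We have $\rho_J(k)\rho_J(k')=\sqrt{\rho_J(a)\rho_J(a')}$, also when some $J_e$ vanish. The bracket equals $2\sin(y\cdot a/2)\sin(y\cdot a'/2)$. Summing over the cosets $C\subset A$ of $2M$, we get
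\[
D=2\sum_C\Big(\sum_{a\in C}e^{\ell(a)/2}\sqrt{\rho_J(a)}\,\sin(y\cdot a/2)\Big)^2\ge0.\qedhere
\]
\end{proof}

For $0\le\alpha<\beta$ we have
\begin{equation}\label{factor}
w_\alpha=w_\beta\,w_\gamma,\qquad\text{where }\gamma=\frac{\alpha\beta}{\beta-\alpha}.
\end{equation}
Taking $u(k)=w_\gamma(k_e)$ in Lemma~\ref{pd} recovers the known fact that \emph{$\Phi$ is nondecreasing in each $J_e$}. Setting couplings to zero shows that $G_L$ and $V_L$ are nondecreasing in $L$.

\subsection{The dilution inequality}

For $0<\alpha<\beta$ and $\gamma$ as in \eqref{factor}, define
\[
\delta(\alpha,\beta)=\frac{\min_\theta v_\gamma(\theta)}{v_\alpha(0)}\in(0,1).
\]
This number does not depend on $E$, $M$, $A$ or $\ell$.

\begin{proposition}\label{dilution}
If $1-\delta(\alpha,\beta)\le q\le1$, then $\E_{pq}\Phi(\beta\omega)\ge\E_p\Phi(\alpha\omega)$ for all $p\in[0,1]$. In particular,
\[
\E_q\Phi(\beta\omega)\ge\Phi(\alpha).
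\]
\end{proposition}

\begin{proof}
Fix an edge $e$ and all the other couplings, and write $F(t)$, $Z(t)$ for the values at $J_e=t$. Let $m=\min v_\gamma$. The Fourier transform of $w_\gamma-mw_0$ is $v_\gamma-m\ge0$. Hence
\[
u(k)=w_\gamma(k_e)-m\,w_0(k_e)
\]
is positive definite. Since $w_\beta(w_\gamma-mw_0)=w_\alpha-mw_0$, Lemma~\ref{pd} at $J_e=\beta$ reads
\[
F(\alpha)Z(\alpha)-mF(0)Z(0)\le F(\beta)\,\big(Z(\alpha)-mZ(0)\big).
\]
That is, $F(\alpha)\le\lambda F(0)+(1-\lambda)F(\beta)$ with $\lambda=mZ(0)/Z(\alpha)$.

The nonempty slices $\{k\in M:k_e=n\}$, viewed in $\Z^{E\setminus\{e\}}$, are cosets of the slice with $n=0$. So \eqref{coset} gives $Z(\alpha)\le\sum_nw_\alpha(n)Z(0)=v_\alpha(0)Z(0)$, and therefore $\lambda\ge\delta(\alpha,\beta)\ge1-q$. As $F(0)\le F(\beta)$, we conclude that
\[
F(\alpha)\le(1-q)F(0)+qF(\beta).
\]
Now fix $\xi\in\{0,1\}^E$ and apply this to the open edges of $\xi$, one after another. The result is $\Phi(\alpha\xi)\le\E_q\Phi(\beta\xi\omega)$. Average over $\xi$ with law $\PP_p$.
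\end{proof}

\subsection{Changing the lattice}

For injective $T$, the next lemma is essentially the monotonicity in the lattice and in the quadratic form from \cite{RSD}, which was applied to heights in \cite{AHPS}. We allow $T$ to have a kernel, so that overlaps in the block constructions need no attention.

\begin{lemma}\label{transport}
Let $\omega\in\{0,1\}^E$, let $\Gamma$ be a subgroup of $\Z^{E'}$ for a finite set $E'$, and let $T:\Gamma\to\Z^E$ be additive. Suppose that, for some $K>0$ and all $k\in\Gamma$, $Tk$ vanishes on the closed edges of $\omega$ and $\|Tk\|^2\le K\|k\|^2$. If $\tau>0$ and $\beta\ge2K\tau$, then
\[
F(\beta\omega)\ge
\frac{\sum_{k\in T^{-1}A}e^{\ell(Tk)}e^{-\|k\|^2/(2\tau)}}{\sum_{k\in T^{-1}M}e^{-\|k\|^2/(2\tau)}}.
\]
\end{lemma}

\begin{proof}
The quadratic form $Q(k)=\|k\|^2/(2\tau)-\|Tk\|^2/(2\beta)$ is at least $\|k\|^2/(4\tau)$ on $\Gamma$, hence on its real span. Put
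\[
u(j)=\sum_{k\in\Gamma:\ Tk=j}e^{-Q(k)}.
\]
This function is even and summable. Its Fourier transform $\sum_{k\in\Gamma}e^{-Q(k)}e^{iy\cdot Tk}$ is positive, by Poisson summation on $\Gamma$. Also $\rho_{\beta\omega}(j)u(j)=\sum_{k:\,Tk=j}e^{-\|k\|^2/(2\tau)}$. Apply Lemma~\ref{pd}.
\end{proof}

\subsection{Mixtures}

Let the couplings $J_e$ be independent random variables. Consider the spin or height model whose edge weights are $\E v_{J_e}$ or $\E w_{J_e}$, and assume $\E Z(J)<\infty$. Let $\Phi^{\rm mix}$ be its two-point function or its variance. The functions $Z$ and $\Phi$ are nonnegative and nondecreasing, so Fubini's theorem and Harris' inequality give
\begin{equation}\label{harris}
\Phi^{\rm mix}=\frac{\E[Z(J)\Phi(J)]}{\E Z(J)}\ge\E\,\Phi(J).
\end{equation}
This step is the same as in \cite{DEG}, where it is credited to Sellke \cite{Sellke}.

\section{Proof of Theorem~\ref{main}}

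For an integer $N\ge1$ and $y\in\Z^d$, let $B_y=Ny+\Lambda_N$. Let $b(x)$ be $x/N$ with each coordinate rounded away from zero. For $x,x'\in\Z^d$ and $n\ge0$,
\begin{equation}\label{round}
x\in B_{b(x)},\qquad b(x)\in\Lambda_n\iff x\in\Lambda_{Nn},\qquad
|x-x'|\le N\ \Longrightarrow\ |b(x)-b(x')|\le2.
\end{equation}
Also, $b$ maps neighbours to equal or neighbouring points.

In each part of the proof we declare some sites $y$ \emph{good}. The event that $y$ is good will depend only on $\omega$ in $Ny+\Lambda_{3N}$, and its probability will tend to $1$ as $N\to\infty$, uniformly in $y$. Let $\eta_{yy'}=1$ if the neighbours $y,y'$ are both good, and $\eta_{yy'}=0$ otherwise. The range of dependence of $\eta$ is bounded independently of $N$.

Put $\alpha=\alpha_*$. By (F4) we can fix $N$ so large that $\eta$ dominates $\PP_q$ with $q=1-\delta(\alpha,2\alpha)$. Monotonicity and Proposition~\ref{dilution} then give, in every volume,
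\begin{equation}\label{coarse}
\E_p\Phi(2\alpha\eta)\ge\Phi(\alpha).
\end{equation}
It remains to compare $\omega$ with $\eta$, which we do with Lemma~\ref{transport}.

\subsection{The Villain model}

We use good boxes, as in \cite{DG}. Call $y$ good if the event in (F2) holds in $B_y$, and let $C_y$ be the large component. If $y,y'$ are good neighbours, then $C_y$ crosses $B_y$ in the direction $y'-y$. It therefore contains a path of diameter at least $N$ inside $B_y\cap B_{y'}$. This path lies in $C_{y'}$, so $C_y$ meets $C_{y'}$.

Fix $x\ne0$ and let $z=b(x)$, so that $0<|z|\le|x|$. Let $n\ge|z|$ and $L=N(n+1)$. Let $\omega^+$ be $\omega$ with all edges of $B_0$ and of $B_z$ opened; $\eta$ is still defined from $\omega$. Conditioning on these edges being open, and using $G_L\ge0$, gives
\begin{equation}\label{open}
\E_pG_L(x;\beta\omega)\ge c_1\,\E_pG_L(x;\beta\omega^+),\qquad c_1=p^{2d|\Lambda_N|}.
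\end{equation}

Choose a point $y^*\in B_y$ for each $y\in\Lambda_n$. Take $0^*=0$ and $z^*=x$, and take $y^*\in C_y$ for every other good $y$. For each $\eta$-open edge $e=(y,y')$ of $\Lambda_n$, there is then a self-avoiding $\omega^+$-open path from $y^*$ to $(y')^*$ inside $B_y\cup B_{y'}$. Let $\pi_e$ be the unit flow along one such path.

Let $\Gamma$ be the group of integer flows on the $\eta$-open edges of $\Lambda_n$ whose divergence is a multiple of $\one_0-\one_z$. Define
\[
Tk=\sum_ek_e\pi_e .
\]
Each path has at most $2|\Lambda_N|$ edges, and the number of paths through any edge is bounded in terms of $d$. By Cauchy--Schwarz, $\|Tk\|^2\le K\|k\|^2$ with $K=K(d,N)$.

If $\dv k=j(\one_0-\one_z)$, then $\dv Tk=j(\one_0-\one_x)$. So $T^{-1}M$ and $T^{-1}A$ consist of the flows with $j=0$ and $j=1$ respectively. Lemma~\ref{transport} with $\tau=2\alpha$ gives
\[
G_L(x;\beta\omega^+)\ge G_n(z;2\alpha\eta)\qquad\text{for }\beta\ge4K\alpha.
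\]
Combine this with \eqref{open} and \eqref{coarse}, and let $n\to\infty$:
\[
\E_pG(x;\beta\omega)\ge c_1\,G(z;\alpha).
\]
The lower bounds in (A) now follow from (F1), since $0<|z|\le|x|$. The upper bound follows from $G(x;\beta\omega)\le G(x;\beta)$ and (F1).\qed

\subsection{The integer-valued Gaussian free field}

The closed edges of $\omega$ form a percolation with parameter $1-p<1/2$. Call its clusters, including single vertices, \emph{closed clusters}. The disorder requires $\varphi$ to be constant on each of them. Call $y$ good if every closed cluster meeting $B_y$ has diameter at most $N$. This depends only on the edges in $Ny+\Lambda_{2N+1}$. Its probability tends to $1$ by (F3) and a union bound.

Choose a representative in each closed cluster, and let $r(x)$ be the representative of the cluster of $x$. Take $r(0)=0$. Fix $n\ge1$. Let $\Gamma$ be the group of gradients of those $\psi:\Z^2\to\Z$ that vanish outside $\Lambda_n$ and are constant across $\eta$-closed edges. Define
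\[
T(\nabla\psi)=\nabla\varphi,\qquad\text{where }\varphi(x)=\psi\big(b(r(x))\big).
\]
Then $\varphi$ is constant on closed clusters, and $\varphi(0)=\psi(0)$. We claim that for every $x$,
\begin{equation}\label{local}
\varphi(x)=\psi(y)\quad\text{for some }y\text{ with }|y-b(x)|\le2.
\end{equation}
If the cluster of $x$ has diameter at most $N$, take $y=b(r(x))$ and use \eqref{round}. Otherwise $b$ maps every point of the cluster to a bad site. Then $\psi\circ b$ is constant on the cluster, and we take $y=b(x)$.

By \eqref{round} and \eqref{local}, $\varphi$ vanishes outside $\Lambda_{N(n+2)}$. Also, for neighbours $x,x'$, the difference $|\varphi(x)-\varphi(x')|$ is at most the sum of $|\nabla\psi|$ over the edges of $b(x)+\Lambda_3$. Each coarse edge occurs in $O(N^2)$ of these sums. By Cauchy--Schwarz, $\|\nabla\varphi\|^2\le K\|\nabla\psi\|^2$ with $K=K(N)$.

Here $T^{-1}M=\Gamma$. So Lemma~\ref{transport} gives $V_{N(n+2)}(\beta\omega)\ge V_n(2\alpha\eta)$ for $\beta\ge4K\alpha$. By \eqref{coarse} and (F1),
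\[
\E_pV_{N(n+2)}(\beta\omega)\ge V_n(\alpha)\ge c_*\log n.
\]
There is $L_0=L_0(N)$ such that $n=\lfloor L/N\rfloor-2\ge\sqrt L$ for all $L\ge L_0$. For these $L$, monotonicity in the volume gives the claim with $c_0=c_*/2$.

For $L<L_0$ we use $\E_pV_L(\beta\omega)\ge\E_pV_0(\beta\omega)=p^4V_0(\beta)$. Here $V_0(\beta)$ is the variance of the law on $\Z$ with weights $e^{-2j^2/\beta}$, which tends to infinity with $\beta$. So it suffices to increase $\beta_0(p)$.\qed

\subsection{The XY height function}

Fix $p'\in(1/2,p)$, and let $\beta'$ be the threshold just obtained for $p'$. Let the $J_e$ be independent of each other and of $\omega$, with the law $\kappa_\beta$ of (F5). We have $\E e^{-1/(2J_e)}=I_1(\beta)/I_0(\beta)\to1$ as $\beta\to\infty$. Hence $\PP(J_e\ge\beta')\ge p'/p$ for all large $\beta$. For such $\beta$, the couplings $J\omega$ dominate $\beta'$ times a percolation with parameter $p'$. Since $I_n(0)=w_0(n)$, we may apply \eqref{harris} to $J\omega$ for each fixed $\omega$. This gives
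\[
\E_pV_L^{\rm XY}(\beta\omega)\ge\E_p\E\,V_L(J\omega)\ge\E_{p'}V_L(\beta'\omega)\ge c_0\log L.
\]
The proof of Theorem~\ref{main} is complete.\qed

\section{Proof of Theorem~\ref{annealed}}

No percolation theory is needed here. Let the $J_e$ be independent with law $\kappa$, and fix any $\alpha>0$. For all large $\beta$ we have $\PP(\beta J_e\ge2\alpha)\ge q:=1-\delta(\alpha,2\alpha)$. By \eqref{harris}, monotonicity and Proposition~\ref{dilution}, on every finite graph,
\begin{equation}\label{mix}
\Phi^{\rm mix}\ge\E\,\Phi(\beta J)\ge\E_q\Phi(2\alpha\omega)\ge\Phi(\alpha).
\end{equation}
Part (A) follows from (F1) by taking $\alpha=\alpha_*$ and letting the volume grow.

For part (B), let $V_L^H$ denote the variance for the integer-valued Gaussian free field on the periodic graph $H$. Let $b:\R^2\to\Z^2$ round each coordinate away from zero. Given $\psi:\Z^2\to\Z$ vanishing outside $\Lambda_L$, put $\varphi=\psi\circ b$ on the vertices of $H$. Then $\varphi$ vanishes outside $[-L,L]^2$, and $\varphi(0)=\psi(0)$.

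By periodicity, the edges of $H$ have bounded length, and a bounded number of them have an endpoint in any unit square. So each increment of $\varphi$ is a sum of boundedly many nearby increments of $\psi$, and each increment of $\psi$ is used boundedly often. Thus $\|\nabla\varphi\|^2\le K\|\nabla\psi\|^2$ with $K=K(H)$. Lemma~\ref{transport}, with all edges open, gives
\[
V^H_L(2K\alpha_*)\ge V_L(\alpha_*)\ge c_*\log L.
\]
Now apply \eqref{mix} on $H$ with $\alpha=2K\alpha_*$.\qed

\section{Continuity of the critical curves}

Fix one of the following properties of $(p,\beta)$:
\begin{itemize}
\item $d=2$, and $\E_pG(x;\beta\omega)\ge c|x|^{-s}$ for some $c,s>0$ and all $x\ne0$;
\item $d\ge3$, and $\inf_x\E_pG(x;\beta\omega)>0$;
\item $d=2$, and $\liminf_{L\to\infty}\E_pV_L(\beta\omega)/\log L>0$.
\end{itemize}
Let $\beta_c(p)$ be the infimum of the $\beta>0$ for which it holds.

\begin{corollary}\label{continuity}
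The function $\beta_c$ is continuous on $(p_c(d),1]$. In particular, for every $\beta>\beta_c(1)$ the property holds at $(p,\beta)$ for some $p<1$.
\end{corollary}

\begin{proof}
The property is preserved when $p$ or $\beta$ increases. So $\beta_c$ is nonincreasing, and it is finite by Theorem~\ref{main}. Suppose it has a jump. Then there are fixed $0<\alpha<\beta$, and pairs $p_1<p_2$ with $p_1/p_2$ arbitrarily close to $1$, such that
\[
\beta_c(p_2)<\alpha<\beta<\beta_c(p_1).
\]
Once $p_1/p_2\ge1-\delta(\alpha,\beta)$, Proposition~\ref{dilution} gives $\E_{p_1}\Phi(\beta\omega)\ge\E_{p_2}\Phi(\alpha\omega)$ in every volume. Hence $\beta_c(p_1)\le\beta$, a contradiction.
\end{proof}

The corresponding statement for the two-dimensional XY spin model is due to Pei \cite{Pei}. We do not claim it for the XY height function.

\end{document}
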